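# The Molchanov criterion for complex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for $-\Delta+V$ to have compact resolvent when $V$ takes values in a half-plane $\operatorname{Re}(e^{i\theta}z)\ge0$ with $|\theta|<\pi/2$. It holds in every dimension and on every open set, and it requires no smoothness. The condition is Molchanov's, with the integral of the potential replaced by its $H^{-1}$ norm. The range of values is optimal: for a sector not contained in such a half-plane, no local criterion exists, even on the half-line. We also determine all singular values up to universal constants and characterize compactness of the semigroup. These results extend to magnetic operators with complex measurable coefficients.

## 1. Introduction

### Known results

Let $\Omega\subset\mathbb R^n$ be open. A *cube* $Q$ is an open cube with edges parallel to the axes. Its side is $r(Q)$ and its concentric double is $2Q$. For compact $F\subset\bar Q$, let $\operatorname{cap}F$ be the infimum of $\int|\nabla\eta|^2$ over compactly supported real Lipschitz functions with $\eta\ge1$ on $F$. When $n\le2$, the support must lie in $2Q$.

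Fix any $\gamma\in(0,1)$. A compact set $F$ is *negligible* in $Q$ if
$$\bar Q\setminus\Omega\subset F\subset\bar Q,\qquad \operatorname{cap}F\le\gamma\operatorname{cap}\bar Q .$$
The symbol $\inf_F$ always ranges over these sets, with $\inf\emptyset=+\infty$. A limit "as $Q\to\infty$" is required to hold for each fixed side length.

For $V\ge0$, the Dirichlet operator $-\Delta+V$ has compact resolvent if and only if
$$\inf_F\int_{Q\setminus F}|V|\to\infty\qquad(Q\to\infty).\tag{1}$$
Molchanov [Mo] proved this for small $\gamma$. Maz'ya and Shubin [MS] proved it for every $\gamma$, answering a question of Gelfand. Kondratiev, Maz'ya and Shubin [KMS] added magnetic fields.

For a complex potential $q$ on the half-line, (1) reads $\int_x^{x+d}|q|\to\infty$ for every $d>0$. Lidskii [L] extended the criterion to potentials with values in the first or fourth quadrant. Tumanov [T1] proved that:

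- the condition is always necessary;
- it is sufficient if $-\pi<\alpha\le\arg q\le\beta<\pi$ and $\beta-\alpha<\pi$;
- it is not sufficient when $\beta-\alpha=\pi$, even for purely imaginary $q$ with $|q|\to\infty$.

For related work on sectorial problems see [Fo] and [T2]. I could not consult the full text of the latter.

For non-sectorial potentials, the available sufficient conditions control derivatives of $V$ or require a regular multiplier approximating the sign of $\operatorname{Im}V$. See [T1], Almog–Helffer [AH], Helffer–Nourrigat [HN] and Gerhat–Siegl [GS]. On the circle, Wei [W] bounded the resolvent of $-d^2/dx^2+iv$ from above in terms of the mean square oscillation of a primitive of $v$. To my knowledge, no condition on the potential that is both necessary and sufficient was known for general imaginary potentials, in any dimension.

### The criterion

For bounded open $U\subset\Omega$, put
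$$\|V\|_{-1,U}=\sup\Big\{\Big|\int V\varphi\Big|:\ \varphi\in C_c^\infty(U),\ \|\nabla\varphi\|_{L^2}\le1\Big\}.$$
We use Kato's local integrability condition [K]:

**(K)** $V\in L^p_{\rm loc}(\Omega)$, where $p=1$ if $n=1$, $p\in(1,2]$ if $n=2$, and $p=2n/(n+2)$ if $n\ge3$.

**Theorem A.** *Let $V$ satisfy (K), and let $\operatorname{Re}(e^{i\theta}V)\ge0$ for some $|\theta|<\pi/2$. The operator $-\Delta+V$ with domain $\{u\in H^1_0(\Omega):-\Delta u+Vu\in L^2\}$ has nonempty resolvent set. Its resolvent is compact if and only if*
$$\inf_F\|V\|_{-1,Q\setminus F}\to\infty\qquad(Q\to\infty).\tag{2}$$

For $q\in L^1_{\rm loc}[0,\infty)$, let $L_q$ be $-d^2/dx^2+q$ on its maximal domain in $L^2(0,\infty)$, subject to $y(0)=0$.

**Corollary B.** *Let $\operatorname{Re}(e^{i\theta}q)\ge0$ for some $|\theta|<\pi/2$, and put $\sigma(x)=\int_0^xq$. Then $L_q$ has compact resolvent if and only if, for every $d>0$,*
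$$\min_{c\in\mathbb C}\int_x^{x+d}|\sigma(t)-c|^2\,dt\to\infty\qquad(x\to\infty).$$

This settles the case $\beta-\alpha=\pi$ of [T1].

**Example.** For $\alpha>0$ and $\beta\ge1$, the operator $-\Delta+i|x|^\alpha\sin(|x|^\beta)$ on $\mathbb R^n$ has compact resolvent exactly when $\alpha>\beta-1$. Condition (1) holds for all these potentials.

The half-planes in Theorem A mark the limit of local criteria. Say that $q$ and $\tilde q$ *have the same windows* if the following holds, also with their roles exchanged. For every $d>0$ and all large $x$, there is $\tilde x$ such that $q(x+t)=\tilde q(\tilde x+t)$ for $0<t<d$, and $\tilde x\to\infty$ as $x\to\infty$. A condition of the form
$$J_d\big(q(x+\cdot)|_{(0,d)}\big)\to\infty\quad(x\to\infty)\quad\text{for every }d>0$$
cannot distinguish two such potentials, whatever the functionals $J_d$ are.

**Theorem C.** *Let $S$ be a closed sector with vertex $0$, possibly a ray, that lies in no half-plane $\operatorname{Re}(e^{i\theta}z)\ge0$ with $|\theta|<\pi/2$. There are locally bounded $S$-valued potentials $q,\tilde q$ with the same windows such that $L_q^{-1}$ is compact, while $L_{\tilde q}^{-1}$ is bounded and not compact.*

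## 2. The general results

Let $V\in L^1_{\rm loc}(\Omega;\mathbb C)$ and $A\in L^2_{\rm loc}(\Omega;\mathbb R^n)$. Let $a(x)$ be a measurable complex $n\times n$ matrix of norm at most $1$. Write $\nabla_A=\nabla-iA$. Let $\mathcal H$ be the completion of $C_c^\infty(\Omega)$ in the norm $(\|u\|^2+\|\nabla_Au\|^2)^{1/2}$. Unmarked norms are $L^2$ norms, $\|\cdot\|_Q$ is the norm of $L^2(Q)$, and functions are extended by zero outside $\Omega$.

Let $\mathcal D$ consist of those $u\in\mathcal H$ with $Vu\in L^1_{\rm loc}(\Omega)$ for which there is $f=:\mathcal Lu\in L^2(\Omega)$ satisfying
$$\int a\nabla_Au\cdot\overline{\nabla_Aw}+\int Vu\bar w=\int f\bar w\qquad(w\in C_c^\infty(\Omega)).\tag{3}$$
A *realization* $H$ is the closure of a closable restriction of $\mathcal L$ to a subspace $\mathcal D_0\subset\mathcal D$. We consider two hypotheses.

**(R)** $H$ has nonempty resolvent set, and for every $\varepsilon>0$ there is $C_\varepsilon$ with $\|\nabla_Au\|\le\varepsilon\|Hu\|+C_\varepsilon\|u\|$ on $\mathcal D_0$.

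**(G)** $H$ is m-accretive, and $\operatorname{Re}\langle Hu,u\rangle\ge\delta\|\nabla_Au\|^2$ on $\mathcal D_0$ for some $\delta>0$.

Clearly (G) implies (R). Under either hypothesis, $D(H)$ embeds continuously in $\mathcal H$. These inequalities, and those of Lemmas 3 and 4 below, therefore extend to $D(H)$. Neither hypothesis imposes a pointwise sign condition on $V$.

For bounded open $U\subset\Omega$, define
$$[V]_U=\inf_{g\in L^1(U)}\big(\|g\|_{L^1}+\|V-g\|_{-1,U}^2\big),\qquad
\mu(U)=\inf_{\omega\in C^\infty(U),\ |\omega|=1}\int_U|\nabla_A\omega|^2 .$$
Note that $\mu=0$ when $A=0$. For a cube of side $r$, set
$$m(Q)=r^{2-n}\inf_F\big([V]_{Q\setminus F}+\mu(Q\setminus F)\big),$$
$$M(Q)=r^{2-n}\inf_F\big(\|V\|^2_{-1,Q\setminus F}+\mu(Q\setminus F)\big).$$
Then $m\le M$. **Throughout, $\Phi$ denotes $m$; if (K) holds, it may denote either $m$ or $M$.** Call $Q$ *soft* if $\Phi(Q)\le1$. Put
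$$r_k=\sup\{r:\text{there are $k$ disjoint soft cubes of side }r\},$$
$$s_k(H)=\inf_{E\subset D(H),\ \dim E=k}\ \ \sup_{0\ne u\in E}\frac{\|Hu\|}{\|u\|}.$$
When the resolvent is compact, the $s_k(H)$ are the eigenvalues of $(H^*H)^{1/2}$.

**Theorem D.**

*(a) Under (R), the resolvent of $H$ is compact if and only if $\Phi(Q)\to\infty$ as $Q\to\infty$.*

*(b) Under (G), there are $c,C>0$, depending only on $n,\gamma,\delta$, such that*
$$c\,r_k^{-2}\le s_k(H)\le C\,r_k^{-2}\qquad(k=1,2,\dots).$$

The functional $\Phi$ does not involve $a$. Accretivity gives $s_k(H+1)\asymp1+s_k(H)$. So under (G), the operator $(H+1)^{-1}$ belongs to the Schatten class $\mathfrak S_s$ if and only if $\sum_k\min(1,r_k)^{2s}<\infty$.

For $\tau\in\mathbb R$, let $\Phi_\tau$ be the functional formed with $V-i\tau$. Put
$$r_*=\sup\{r(Q):\Phi_\tau(Q)\le1\text{ for some }\tau\in\mathbb R\}.$$

**Theorem E.** *Assume (G).*

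*(a) With the constants of Theorem D, for all $t\ge0$,*
$$1-Ct/r_*^2\le\|e^{-tH}\|\le e^{\pi/2-ct/r_*^2}.$$

*(b) The operator $e^{-tH}$ is compact for every $t>0$ if and only if $\inf_\tau\Phi_\tau(Q)\to\infty$ as $Q\to\infty$.*

By (a), the time needed to halve the norm is comparable to $r_*^2$. Taking $V=ikv/\nu$ determines, up to constants, the dissipation time of the $k$-th Fourier mode of $\partial_tf+v(y)\partial_xf=\nu\Delta_yf$. This applies to every viscosity and every real profile $v$ satisfying (K), on $\mathbb R^n$ or with Dirichlet conditions.

**Sources of ideas.** Negligible sets come from [Mo, MS], the optimization over gauges $\omega$ from [KMS], and the counting of cubes from self-adjoint theory such as [Fe]. Dividing the equation by $u$ is the Riccati substitution, used for related purposes in [MV, W]. The main new steps are Lemmas 3 and 4. They take the place of the quadratic form, whose real part contains no information about $\operatorname{Im}V$.

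## 3. Preliminaries

For $u,w\in\mathcal H$ we use the standard facts
$$|u|\in H^1(\mathbb R^n),\qquad|\nabla|u||\le|\nabla_Au|,\qquad\nabla(u\bar w)=\bar w\,\nabla_Au+u\,\overline{\nabla_Aw}.$$

Identity (3) extends to every bounded $w\in W^{1,1}$ with compact support in $\Omega$ and $\nabla_Aw\in L^2$. Indeed, such a $w$ lies in $H^1$. A sequence of its mollifications converges in $H^1$ and boundedly almost everywhere, which suffices because $A\in L^2_{\rm loc}$ and $Vu\in L^1_{\rm loc}$. In the same way, $|\int V\varphi|\le\|V\|_{-1,U}\|\nabla\varphi\|$ for bounded $\varphi\in H^1$ with compact support in $U$.

The next proposition adapts arguments of Kato [K] and Brezis–Browder [BB].

**Proposition 1.** *Suppose that $\operatorname{Re}V\ge0$ and $\operatorname{Re}(a\xi\cdot\bar\xi)\ge\delta|\xi|^2$ for all $\xi\in\mathbb C^n$. Then $\operatorname{Re}\langle\mathcal Lu,u\rangle\ge\delta\|\nabla_Au\|^2$ on $\mathcal D$. If (K) holds, then $\mathcal L$ with domain $\mathcal D$ satisfies (G).*

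*Proof.* Let $u\in\mathcal D$. Choose $u_j\in C_c^\infty(\Omega)$ converging to $u$ in $\mathcal H$ and almost everywhere. Put
$$w_j=\frac{\min(|u_j|,|u|)}{|u|+1/j}\,u .$$
Then $|w_j|\le\min(|u_j|,|u|)$ and $|\nabla_Aw_j|\le3|\nabla_Au|+|\nabla_Au_j|$. Hence $w_j$ is admissible in (3), $w_j\to u$ in $L^2$, and $\nabla_Aw_j\to\nabla_Au$ weakly in $L^2$. Since $\operatorname{Re}(Vu\bar w_j)\ge0$, taking real parts in (3) and passing to the limit proves the inequality.

Under (K), Sobolev's inequality gives a continuous embedding $\mathcal H\subset L^{p'}$. Thus $Vu\in L^1_{\rm loc}$ for every $u\in\mathcal H$. Given $f\in L^2$, the Lax–Milgram lemma solves (3) with the potential $1+V_j$, where $V_j=V1_{\{|V|\le j\}}$. The solutions are bounded in $\mathcal H$. For $w\in C_c^\infty(\Omega)$ we have $V_j\bar w\to V\bar w$ in $L^p$, so any weak limit point $u$ satisfies $(\mathcal L+1)u=f$. An accretive operator with this surjectivity property is m-accretive. ∎

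When $a=I$, $A=0$ and $\operatorname{Re}V\ge0$, Brezis and Kato [BK] showed that $\mathcal L$ has an m-accretive closure for every $V\in L^1_{\rm loc}$. By Proposition 1 this closure satisfies (G), so Theorems D and E apply to it with $\Phi=m$.

**Lemma 2.** *Let $F$ be negligible in a unit cube $Q$. There is a Lipschitz function $\phi$ with compact support in $Q\setminus F$ such that*
$$0\le\phi\le1,\qquad\|\nabla\phi\|\le C,\qquad\|\phi\|^2\ge c,$$
*where $c,C>0$ depend only on $n,\gamma$.*

*Proof.* Put $\gamma'=(1+\gamma)/2$. Multiply a nearly optimal function for $\operatorname{cap}F$ by a constant slightly larger than $1$ and truncate. This gives an admissible $\eta$ with $0\le\eta\le1$, $\eta=1$ near $F$, and $\|\nabla\eta\|^2\le\gamma'\operatorname{cap}\bar Q$.

We claim that this energy bound forces $\|1-\eta\|_Q^2\ge2c$ for some $c=c(n,\gamma)>0$. Otherwise a sequence of such functions tends to $1$ in $L^2(Q)$. Their mollifications at a fixed small radius $s$ obey the same energy bound and tend to $1$ uniformly on $(1-2s)\bar Q$. If $n\le2$, they are supported in $(2+2s)Q$.

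Compose them with a bi-Lipschitz map, with constants $1+O(s)$, that takes $Q$ onto $(1-2s)Q$ and $2Q$ onto $(2+2s)Q$. We obtain $\operatorname{cap}\bar Q\le(1+O(s))\gamma'\operatorname{cap}\bar Q$, which is false for small $s$.

Now take $\phi=\chi(1-\eta)$. Here $\chi\in C_c^\infty(Q)$ is a fixed function with $0\le\chi\le1$ that equals $1$ on $Q$ outside a set of measure at most $c$. ∎

## 4. Local estimates

The dilation $x=ry$ replaces $A,V,\mathcal L$ by $rA,r^2V,r^2\mathcal L$ and preserves $m$ and $M$. We therefore prove each lemma for a cube of side $r=1$.

**Lemma 3.** *Suppose $m(Q)\le K$. There is a unit vector $\psi_Q\in L^2(\Omega)$, supported in $Q$, such that for all $u\in\mathcal D$,*
$$|\langle\mathcal Lu,\psi_Q\rangle|^2\le Cr^{-2}\big(\|\nabla_Au\|_Q^2+\|\mathcal Lu\|_Q\|u\|_Q\big),\tag{4}$$
*where $C=C(n,\gamma,K)$.*

*Proof.* Choose a negligible $F$ and functions $g,\omega$ on $U=Q\setminus F$ with
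$$\|g\|_{L^1}+\|V-g\|^2_{-1,U}+\int_U|\nabla_A\omega|^2\le K+1 .$$
Let $\psi=\phi\omega$, with $\phi$ from Lemma 2. Then $|\psi|\le1$, $\|\nabla_A\psi\|\le C$ and $\|\psi\|^2\ge c$.

Write $f=\mathcal Lu$ and $X^2=\|\nabla_Au\|_Q^2+\|f\|_Q\|u\|_Q$. For $t>0$, the function $h=t/(t+|u|)$ satisfies
$$0\le1-h\le|u|/t,\qquad|\nabla h|\le|\nabla_Au|/t,\qquad|hu|\le t,\qquad|\nabla_A(hu)|\le2|\nabla_Au| .$$
Use $w=h\psi$ in (3). The first integral has modulus at most $CX+X^2/t$.

The function $\varphi=u\bar w=hu\bar\psi$ has compact support in $U$. It satisfies $|\varphi|\le t$ and $\|\nabla\varphi\|\le2X+Ct$. Hence
$$\Big|\int V\varphi\Big|\le t\|g\|_{L^1}+\|V-g\|_{-1,U}\|\nabla\varphi\|\le C(t+X).$$
Finally, $|\int f\bar\psi(1-h)|\le X^2/t$. Together these bounds give
$$|\langle f,\psi\rangle|\le C(t+X+X^2/t).$$
Let $t\downarrow X$ and take $\psi_Q=\psi/\|\psi\|$. ∎

**Lemma 4.** *If $Q$ is not soft, then for all $u\in\mathcal D$,*
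$$\|u\|_Q\le C\big(r\|\nabla_Au\|_Q+r^2\|\mathcal Lu\|_Q\big),\tag{5}$$
*where $C=C(n,\gamma)$.*

*Proof.* Write $f=\mathcal Lu$. Suppose that $\|u\|_Q=1$ and $\|\nabla_Au\|_Q+\|f\|_Q\le\varepsilon$. It suffices to show that $Q$ is soft when $\varepsilon=\varepsilon(n,\gamma)>0$ is small enough. Constants in this proof depend only on $n$.

*Step 1: an auxiliary function.* Dividing the equation by $u$ produces the term $|\nabla_Au|^2$, which is only known to be small in $L^1$. We construct a weight that makes it small in $H^{-1}$.

Let $v$ minimize
$$\int_Q\big(|\nabla v|^2+|\nabla_Au|^2v^2\big)$$
over real $v\in1+H^1_0(Q)$. A minimizer exists by weak compactness and Fatou's lemma. By truncation we may assume $0\le v\le1$. Comparison with the constant $1$ gives $\|\nabla v\|_Q\le\varepsilon$. For $\varphi\in C_c^\infty(Q)$, the variation $v(1+t|\varphi|)$ yields
$$\int\big(|\nabla v|^2+v^2|\nabla_Au|^2\big)|\varphi|=-\int v\,\nabla v\cdot\nabla|\varphi|\le\varepsilon\|\nabla\varphi\|.\tag{6}$$

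*Step 2: division by $u$.* Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac12,\infty)$. Put $\kappa=\chi(|u|)\chi(v)$. For $\varphi\in C_c^\infty(Q\cap\Omega)$, let $w=\bar\varphi\,\kappa u/|u|^2$, with $w=0$ where $u=0$. Then $u\bar w=\kappa\varphi$ and $|w|\le4|\varphi|$. Since $\chi(v)\le16v^2$ and $|\chi'(v)|\le Cv$,
$$|\nabla_Aw|\le C\big(|\nabla\varphi|+|\varphi|\,v|\nabla v|+|\varphi|\,v^2|\nabla_Au|\big).$$
By (3), (6) and Poincaré's inequality,
$$\Big|\int\kappa V\varphi\Big|\le C\int\Big(|f||\varphi|+|\nabla_Au||\nabla\varphi|+\big(|\nabla v|^2+v^2|\nabla_Au|^2\big)|\varphi|\Big)\le C\varepsilon\|\nabla\varphi\| .$$
Thus
$$\|\kappa V\|_{-1,Q\cap\Omega}\le C\varepsilon.\tag{7}$$

*Step 3: the negligible set.* Choose $u_j\in C_c^\infty(\Omega)$ converging to $u$ in $\mathcal H$, and real $v_j\in1+C_c^\infty(Q)$ converging to $v$ in $H^1(Q)$. We may assume that both sequences converge almost everywhere and that, for every $j\ge1$,
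$$\|\nabla_Au_j\|_Q\le2\varepsilon,\qquad\|\nabla v_j\|_Q\le2\varepsilon,\qquad\big|\|u_j\|_Q-1\big|\le\varepsilon .$$
By Poincaré's inequality, $1-|u_j|$ and $1-v_j$ have $H^1(Q)$ norm at most $C\varepsilon$. The same is then true of $1-\rho_j$, where $\rho_j=\min(|u_1|,|u_j|,v_j)$.

The set $F_j=\{x\in\bar Q:\rho_j(x)\le\frac34\}$ is compact and contains $\bar Q\setminus\Omega$. Extend $4(1-\rho_j)$ by reflection and cut it off inside $2Q$. This shows that $\operatorname{cap}F_j\le C\varepsilon^2$, so $F_j$ is negligible for small $\varepsilon$.

On $Q\setminus F_j$, the function $\omega=u_1/|u_1|$ is smooth and satisfies $|\nabla_A\omega|\le\frac43|\nabla_Au_1|$. Hence $\mu(Q\setminus F_j)\le C\varepsilon^2$. On the same set,
$$V=\kappa V+g_j,\qquad g_j=(1-\kappa)V\,1_{Q\setminus F_j}.$$
Where $\kappa\ne1$ we have $\min(|u|,v)<\frac12$, so almost every such point lies in $F_j$ for all large $j$. Thus $g_j\to0$ almost everywhere. Moreover $|g_j|\le|V|1_{\operatorname{supp}u_1}$, so $g_j\to0$ in $L^1$. Together with (7), this gives $m(Q)\le C\varepsilon^2$.

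Under (K) we also have $g_j\to0$ in $L^p$, hence in $H^{-1}$ by Sobolev's inequality. Then $M(Q)\le C\varepsilon^2$. In either case $Q$ is soft for small $\varepsilon$. ∎

**Lemma 5.** *For every cube $Q$ there is $e_Q\in L^2(Q)$ such that $\|u\|_Q\le C(n)\,r\|\nabla_Au\|_Q$ whenever $u\in\mathcal H$ and $\int_Qu\bar e_Q=0$.*

*Proof.* Call $u\in\mathcal H$ *flat* if $\|u\|_Q=1$ and $\|\nabla_Au\|_Q\le\varepsilon$. A flat function satisfies $\||u|-1\|_Q\le C\varepsilon$. For two flat functions $u,w$ we therefore have
$$\|u\bar w\|_{L^1(Q)}\ge1-C\varepsilon,\qquad\|\nabla(u\bar w)\|_{L^1(Q)}\le2\varepsilon .$$
If $\varepsilon=\varepsilon(n)$ is small, the $L^1$ Poincaré inequality forces $\int_Qu\bar w\ne0$. Take $e_Q$ to be the restriction of any flat function, or $0$ if there is none. ∎

## 5. Proofs of Theorems D and A

Tile $\mathbb R^n$ by a grid of cubes of side $r$, and suppose that $N<\infty$ of them are soft. Apply Lemma 5 to the soft cubes and Lemma 4 to the others. Summing gives
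$$\|u\|^2\le C\big(r^2\|\nabla_Au\|^2+r^4\|Hu\|^2\big)\tag{8}$$
on a subspace of $D(H)$ that is closed in the graph norm and has codimension at most $N$.

**Proof of Theorem D(a).** Suppose $\Phi(Q)\to\infty$. Then $N<\infty$ for every $r$. By (8) and (R), for $r\le1$ the embedding $D(H)\to L^2$ has norm $O(r)$ on a closed subspace of finite codimension. The embedding is therefore a norm limit of finite rank operators, and the resolvent is compact.

Conversely, suppose the condition fails. Then there are infinitely many disjoint cubes $Q_j$ of equal side with $m(Q_j)\le K$ for some $K$. The vectors $\psi_j=\psi_{Q_j}$ are orthonormal.

If $(H-z)^{-1}$ were compact, then $u_j=(H-z)^{-1}\psi_j$ would tend to $0$, while $Hu_j=\psi_j+zu_j$ stays bounded. By (R), $\|\nabla_Au_j\|\to0$. Now (4) gives $\langle Hu_j,\psi_j\rangle\to0$. This contradicts $\langle Hu_j,\psi_j\rangle=1+z\langle u_j,\psi_j\rangle\to1$. ∎

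**Proof of Theorem D(b).** By (G), $\|\nabla_Au\|^2\le\delta^{-1}\|Hu\|\|u\|$. We prove two statements.

*(i) If a grid of side $r$ has fewer than $k$ soft cubes, then $s_k(H)\ge cr^{-2}$.*

Every $k$-dimensional subspace of $D(H)$ contains a unit vector $u$ satisfying (8). The number $y=r^2\|Hu\|$ then satisfies $1\le C(y/\delta+y^2)$. Hence $y\ge c$.

*(ii) If there are $k$ disjoint cubes of side $r$ with $m\le K$, then $s_k(H)\le C(n,\gamma,\delta,K)\,r^{-2}$.*

Let $P$ be the orthogonal projection onto the span of the corresponding vectors $\psi_Q$, and put $t=r^{-2}$. Summing (4) gives
$$\|PHu\|^2\le C_1t\|Hu\|\|u\|\qquad(u\in D(H)).$$
The space $E=(H+t)^{-1}\operatorname{Ran}P$ has dimension $k$. For $u\in E$ we have $Hu+tu=P(Hu+tu)$, so
$$\|Hu\|\le\|PHu\|+2t\|u\|\le\tfrac12\|Hu\|+\big(\tfrac12C_1+2\big)t\|u\| .$$
Thus $\|Hu\|\le(C_1+4)t\|u\|$ on $E$.

Apply (i) for every $r>r_k$, and apply (ii) with $K=1$. ∎

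**Proof of Theorem A.** The operator $e^{i\theta}(-\Delta+V)$ has $a=e^{i\theta}I$, $A=0$ and potential $e^{i\theta}V$. By Proposition 1 it satisfies (G) with $\delta=\cos\theta$. Apply Theorem D(a) with $\Phi=M$. ∎

**Proof of Corollary B.** Let $y\in D(L_q)$. Let $\eta$ be a cutoff on $[0,\infty)$ with bounded support, $0\le\eta\le1$ and $|\eta'|\le1$. Integrating $e^{i\theta}(L_qy)\eta^2\bar y$ by parts gives
$$\cos\theta\,\|\eta y'\|^2\le\|L_qy\|\|y\|+2\|\eta y'\|\|y\| .$$
Letting $\eta\uparrow1$ shows that $y'\in L^2$. So $L_q$ is the operator of Theorem A.

In an interval of length $d$, each point has capacity at least $2/d$, and the closed interval has capacity $4/d$. For $\gamma<\frac12$, therefore, only the empty set can be negligible. Finally, $\int q\varphi=-\int\sigma\varphi'$, and the derivatives of functions in $C_c^\infty(I)$ are dense in the mean zero subspace of $L^2(I)$. Hence $\|q\|_{-1,I}=\min_c\|\sigma-c\|_{L^2(I)}$. ∎

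The same criterion holds for any boundary condition $c_0y(0)+c_1y'(0)=0$ that gives a nonempty resolvent set. Each such domain is closed and of codimension one in the maximal domain, so all their embeddings into $L^2$ are compact or noncompact together.

**Verification of the example.** Let $V=i|x|^\alpha\sin(|x|^\beta)$. For $|x|\ge1$,
$$V=-\frac i\beta\operatorname{div}\big(|x|^{\alpha-\beta}x\cos(|x|^\beta)\big)+O(|x|^{\alpha-\beta}).$$
If $\alpha\le\beta-1$, both the vector field and the remainder are bounded, so (2) fails.

Now fix a side length, and let $F$ be negligible in a distant cube $Q$. Take $\phi$ from Lemma 2, rescaled to $Q$. The set $\{x\in Q:|\sin(|x|^\beta)|<s\}$ has measure $O(s)$, uniformly in $Q$. Hence $\int\phi\sin^2(|x|^\beta)\ge c>0$, which proves (1). The function $\varphi=\phi|x|^{1-\beta}\sin(|x|^\beta)$ satisfies $\|\nabla\varphi\|\le C$ and
$$\Big|\int V\varphi\Big|\ge c\inf_Q|x|^{\alpha+1-\beta}.$$
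So (2) holds when $\alpha>\beta-1$. ∎

## 6. Proof of Theorem E

Each operator $H-i\tau$ satisfies (G) with the same $\delta$.

**(a)** Put $\Psi=\inf_{\tau\in\mathbb R}s_1(H-i\tau)$. By Theorem D(b), $cr_*^{-2}\le\Psi\le Cr_*^{-2}$. Wei [W, Theorem 1.3] proved that $\|e^{-tH}\|\le e^{\pi/2-t\Psi}$ for every m-accretive operator on a Hilbert space. This gives the upper bound.

For $u\in D(H)$, contractivity gives $\|e^{-t(H-i\tau)}u-u\|\le t\|(H-i\tau)u\|$. Hence $\|e^{-tH}\|\ge1-t\Psi$.

**(b)** We use two standard results [EN, §II.4].

- A $C_0$-semigroup is compact for all $t>0$ if and only if it is norm continuous for $t>0$ and its generator has compact resolvent.
- An exponentially stable $C_0$-semigroup on a Hilbert space is norm continuous for $t>0$ if and only if the resolvent of its generator tends to zero in norm along the imaginary axis.

Apply them to $e^{-t(H+1)}$. It follows that $e^{-tH}$ is compact for all $t>0$ if and only if
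$$H\text{ has compact resolvent}\quad\text{and}\quad s_1(H-i\tau)\to\infty\quad(|\tau|\to\infty).\tag{9}$$

Assume (9). Suppose that $\Phi_{\tau_j}(Q_j)\le K$ for cubes $Q_j\to\infty$ of a fixed side. By statement (ii) of §5, $s_1(H-i\tau_j)$ is bounded, so $\tau_j$ is bounded. The constants $\tau_j$ then have uniformly bounded $H^{-1}$ norms on open subsets of $Q_j$. Thus $\Phi_0(Q_j)$ is bounded, contrary to Theorem D(a).

Conversely, assume $\inf_\tau\Phi_\tau(Q)\to\infty$. The resolvent is compact by Theorem D(a). Fix a grid of side $r$. Only finitely many of its cubes satisfy $\Phi_\tau(Q)\le1$ for some $\tau$. We show that for each of them the set of such $\tau$ is bounded.

With $c$ from Lemma 2, fix $\chi\in C_c^\infty(Q\cap\Omega)$ such that $0\le\chi\le1$ and $\int_{Q\cap\Omega}(1-\chi)\le c|Q|/2$. If $\Phi_\tau(Q)\le1$, choose a nearly optimal $F$ and the rescaled function $\phi$ of Lemma 2. Then
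$$\tfrac12c|Q||\tau|\le|\tau|\int\chi\phi\le\int|V|\chi+\Big|\int(V-i\tau)\chi\phi\Big| .$$
The right side is bounded independently of $\tau$, because $[V-i\tau]_{Q\setminus F}$, $\|\chi\phi\|_\infty$ and $\|\nabla(\chi\phi)\|$ are.

For large $|\tau|$, the grid therefore has no soft cube for $V-i\tau$. Statement (i) of §5 gives $s_1(H-i\tau)\ge cr^{-2}$. Since $r$ was arbitrary, (9) follows. ∎

## 7. Proof of Theorem C

There are $w_1,w_2\in S$ with $w_1+w_2=-2$. This is clear if $-1\in S$. Otherwise $S=\{\alpha\le\arg z\le\beta\}$ with $-\pi<\alpha\le\beta<\pi$, and the hypothesis forces $\beta-\alpha>\pi$. Then $-2$ lies in the convex cone spanned by the two boundary rays.

We first build two negative potentials, modelled on the quarter-wave mirror of optics. We then move their values into $S$ by rapid oscillation.

**Step 1: negative potentials.** Put
$$K_{2i-1}=3^i,\qquad K_{2i}=3^{i+2},\qquad k_j=\tfrac\pi2K_j .$$
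We use the lengths $\ell_j=2j+1$ for $q$ and $\ell_j=K_j$ for $\tilde q$, and treat both cases together. Let $x_0=0$, $x_j=\ell_1+\dots+\ell_j$ and $I_j=[x_{j-1},x_j)$. Define $q^{(0)}=-k_j^2$ on $I_j$. Each $k_j\ell_j$ is an odd multiple of $\pi/2$. The ratio $t_j=\ell_j/k_j$ tends to $0$ in the first case and equals $2/\pi$ in the second.

Let $y_\pm$ solve $-y''+q^{(0)}y=0$ with Cauchy data
$$(y_+,y_+')(0)=(0,k_1^{1/2}),\qquad(y_-,y_-')(0)=(k_1^{-1/2},0).$$
Their Wronskian $y_+'y_--y_+y_-'$ equals $1$. Define $B_1=1$, and let $B_{j+1}/B_j$ be $3$ for odd $j$ and $\sqrt3$ for even $j$. Matching Cauchy data at the points $x_j$ shows that on $I_j$, for odd $j$,
$$|y_+|=k_j^{-1/2}B_j\,|\sin k_j(x-x_{j-1})|,\qquad|y_-|=k_j^{-1/2}B_j^{-1}\,|\cos k_j(x-x_{j-1})| .$$
For even $j$, sine and cosine are exchanged. Hence
$$\|y_\pm\|_{L^2(I_j)}^2=\tfrac12B_j^{\pm2}t_j .$$
Since $B_j^2\ge3^{j-1}$ and $k_j\asymp3^{j/2}$, we have $y_-\in L^2$ and $y_+\notin L^2$. In particular, $L_{q^{(0)}}$ is injective.

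Let $R_0$ be the integral operator with kernel $y_+(\min(x,t))\,y_-(\max(x,t))$. Its blocks satisfy
$$\|1_{I_i}R_01_{I_j}\|\le3^{-|i-j|/2}\sqrt{t_it_j}.$$
By Schur's test $R_0$ is bounded, and by variation of constants it is the inverse of $L_{q^{(0)}}$.

In the first case $t_j\to0$, so $R_0$ is the norm limit of its truncations to bounded intervals and is compact. In the second case $\|1_{I_j}R_01_{I_{j+1}}\|\ge1/(3\pi)$ for every $j$, so $R_0$ is not compact. In both cases $L_{q^{(0)}}$ is self-adjoint, because the kernel is real and symmetric.

**Step 2: moving the values into $S$.** Let $s$ be the $1$-periodic function equal to $w_1$ on $[0,\frac12)$ and to $w_2$ on $[\frac12,1)$. Its mean is $-1$. In both cases, define the final potential to be
$$k_j^2\,s(N_jx)\quad\text{on }I_j,$$
using the same positive integers $N_j$, chosen inductively as follows.

Let $q^{(j)}$ be obtained from $q^{(0)}$ by making this replacement on $I_1,\dots,I_j$. Let $y_j$ solve $-y''+q^{(j)}y=0$ with the Cauchy data of $y_+$. Suppose that $L_{q^{(j-1)}}$ has a bounded inverse $R=R_{j-1}$. Then $y_{j-1}\notin L^2$. Starting from $X_0=0$, choose $X_j>X_{j-1}$ with $\|y_{j-1}\|_{L^2(0,X_j)}\ge j$.

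The next perturbation is $p_N=k_j^2(s(Nx)+1)1_{I_j}$. It is uniformly bounded and tends to $0$ weak-$*$ in $L^\infty$ as $N\to\infty$. Both $L_{q^{(j-1)}}$ and its adjoint are bounded perturbations of $L_{q^{(0)}}$. By Rellich's theorem, $1_{I_j}R$ and $1_{I_j}R^*$ are compact. It follows that $\|Rp_NR\|\to0$.

Put $T=p_NR$. Then $\|T\|$ stays bounded and $\|T^2\|\to0$. So $(1+T)^{-1}=(1-T)(1-T^2)^{-1}$ exists and is uniformly bounded for large $N$. Consequently
$$(L_{q^{(j-1)}}+p_N)^{-1}-R=-Rp_NR\,(1+T)^{-1}$$
is compact and tends to $0$ in norm.

The solutions of the perturbed Cauchy problems converge to $y_{j-1}$ locally uniformly. Indeed, they are locally bounded in $C^1$ by Gronwall's inequality, and every limit point solves the unperturbed integral equation.

We can therefore choose a single $N_j$ such that, in both cases, $R_j=L_{q^{(j)}}^{-1}$ exists and
$$\|R_j-R_{j-1}\|\le2^{-j},\qquad\|y_j-y_{j-1}\|_{L^2(0,X_j)}\le2^{-j}.$$
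Then $R_j$ converges in norm to an operator $R_\infty$, and $R_\infty-R_0$ is compact.

For $f\in L^2$, the functions $R_jf$ eventually solve the same differential equation on any given bounded interval, so they converge in $H^2$ there. Hence $R_\infty$ is a right inverse of the final Dirichlet operator. The final homogeneous solution with the Cauchy data of $y_+$ has norm at least $j-1$ in $L^2(0,X_j)$ for every $j$. The final operator is therefore injective, and $R_\infty$ is its inverse.

Thus $L_q^{-1}$ is compact, while $L_{\tilde q}^{-1}$ is bounded and not compact.

**Step 3: the windows.** Write $x_j$ and $\tilde x_j$ for the junction points in the two cases. They are integers, so $q(x_j+t)=\tilde q(\tilde x_j+t)$ for $|t|<d_j$, where $d_j\to\infty$.

A distant window of length $d$ either contains a junction or lies inside a single interval $I_j$. In the second case, periodicity lets us shift it by an integer, within $I_j$, to within distance $1$ of the $j$-th junction. In both cases the same window occurs near the corresponding junction of the other potential. ∎
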